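\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\x}{\vec{x}}
\newcommand{\z}{\vec{z}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\ev}{\operatorname{ev}}

\title{Definability beyond theories of presheaf type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Caramello's definability theorem beyond theories of presheaf type. For every countable geometric theory, a property of tuples which is compatible with homomorphisms and filtered colimits is definable by an existential positive formula of $L_{(2^{\aleph_0})^+,\omega}$. We find the optimal form of this statement in every cardinality, and we obtain a geometric defining formula for a class of theories much wider than that of the theories of presheaf type.
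\end{abstract}

\tableofcontents

\section{Introduction}

Call a property of tuples in the set-based models of a geometric theory \emph{continuous} if it is preserved by homomorphisms and commutes with filtered colimits. Caramello's definability theorem \cite[Corollary 3.2]{C} amounts to the statement that, for a theory of presheaf type, every continuous property is defined by a geometric formula. This fails already for countable coherent theories: non-nilpotence in rings with complemented equality is a counterexample \cite{C2}. The conceptual completeness theorems of Makkai and Lurie \cite{M87,Lur}, and their recent extensions to theories with enough models \cite{Saa,Ham,GMT}, recover geometric definability from a stronger assumption on the property, namely compatibility with ultraproducts. Here we keep continuity as the assumption and ask what it implies for a general theory. The definitions are collected in the second section.

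In the third section we show that, for a countable theory, infinite conjunctions are all that must be added to geometric logic. More generally, if the theory has size at most $\lambda$ and $\cf\lambda=\omega$, every continuous property is defined by an existential positive formula of $L_{(2^\lambda)^+,\lambda}$ (Theorem \ref{main}). The closest earlier results concern abstract elementary classes, of which the complement of a continuous property is a special case. The work of Kueker \cite{Kue} and Johnson \cite{Joh} gives invariance under $L_{\infty,\lambda}$-equivalence, and a defining formula under additional hypotheses. Shelah and Villaveces \cite{SV} obtain a formula of $L_{\beth_2(\lambda)^{+++},\lambda^+}$, and Leung \cite{Leu} one of $L_{(2^\lambda)^+,\lambda^+}$ with a game quantifier. For a countable theory these last two formulae use infinite strings of quantifiers, whereas ours uses only finite ones.

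The fourth section shows that this theorem is optimal, even for coherent theories and even if negation and universal quantification are allowed. The bound $(2^\lambda)^+$ on quantifier ranks cannot be lowered, and definability in $L_{\infty,\lambda}$ fails for every $\lambda$ of uncountable cofinality, regular or singular. This determines all the pairs $(\kappa,\lambda)$ for which $L_{\infty,\kappa}$ suffices for theories of size at most $\lambda$ (Corollary \ref{range}).

In the fifth section we return to geometric formulae. For a countable theory, we prove that the only obstruction to the geometric definability of a continuous property is a convergent sequence of models without common lower bounds (Theorem \ref{test}). We deduce an exact characterization of the countable theories satisfying the definability theorem for increasing sequences of properties (Theorem \ref{seq}). A variant for directed families applies to theories of unbounded size, including all those of presheaf type (Theorem \ref{dir}). For single properties our condition on the theory is sufficient, and it is necessary when all sorts are finite. It is not necessary in general, and we leave open the problem of an exact condition in that case.

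The sixth section applies these results to theories whose universal model has completely distributive subobject lattices, and to the comparison of the classifying topos with the Scott topos. The last section contains examples separating the conditions introduced in the paper.

\section{Continuous properties of models}

We work in ZFC. Signatures are finitary and many-sorted, contexts $\x$ are finite, and models are set-based unless they are said to be universal. For an infinite cardinal $\lambda$, a geometric theory $\T$ has \emph{size at most $\lambda$} if it has at most $\lambda$ sorts, symbols and axioms, and each disjunction in its axioms has at most $\lambda$ terms. It is \emph{countable} if it has size at most $\aleph_0$.

A \emph{basic} formula is one of the form $(\exists\z)\eta$, where $\eta$ is a finite conjunction of atomic formulae. Every geometric formula is equivalent to a disjunction of basic ones. Filtered colimits of $\T$-models are computed as colimits of structures, and the interpretation of a geometric formula commutes with them \cite[D1.3, D2.4]{El}. If $\T$ has size at most $\lambda$ then, by the downward L\"owenheim--Skolem theorem, any set of at most $\lambda$ elements of a $\T$-model lies in a submodel of cardinality at most $\lambda$. Here a submodel is a substructure which is a $\T$-model.

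Given a set $X$ of sorted variables, an \emph{$X$-model} is a $\T$-model together with an assignment of values to the variables in $X$. Homomorphisms and submodels of $X$-models are required to respect the assignments. We write $M\to N$, and say that $M$ \emph{maps to} $N$, if there is a homomorphism from $M$ to $N$. For $Y\subseteq X$, we denote by $M|Y$ the $Y$-model obtained by restricting the assignment.

\begin{definition}
A \emph{property} in the context $\x$ is a class $R$ of $\x$-models. It is \emph{invariant} if $M\in R$ and $M\to N$ imply $N\in R$. It is \emph{continuous} if it is invariant and every filtered diagram of $\x$-models whose colimit lies in $R$ has a member in $R$. It is \emph{geometric} if it is the class of $\x$-models satisfying some geometric formula.
\end{definition}

Geometric properties are continuous. We often identify a formula with the property it defines. If $\x\subseteq X$, we say that an $X$-model $M$ \emph{satisfies} $R$ when $M|\x\in R$.

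\begin{remark}\label{source}
If $\T$ is of presheaf type, every model is a filtered colimit of finitely presentable ones. A property of tuples in finitely presentable models which is preserved by homomorphisms therefore extends uniquely to a continuous property. So Corollary 3.2 of \cite{C} says precisely that every continuous property of such a theory is geometric; see also \cite[Remark 2.17(b)]{CR}.
\end{remark}

For an $\x$-model $N$, let $X_N$ consist of $\x$ and a new variable $y_e$ for each element $e$ of $N$. Let $\Delta_N$ be the set of atomic formulae in these variables which hold in $N$ when each $y_e$ has the value $e$. Then $N\to M$ if and only if the assignment of $M$ extends to an assignment on $X_N$ satisfying $\Delta_N$.

\begin{lemma}\label{chain}
Let $\T$ have size at most $\lambda$ and let $R$ be a continuous property in the context $\x$.

(i) Every member of $R$ has a submodel of cardinality at most $\lambda$ which lies in $R$.

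(ii) Let $\x\subseteq X_0\subseteq X_1\subseteq\cdots$ have union $X$, and let $\Delta$ be a set of atomic formulae in $X$ such that every $X$-model of $\Delta$ satisfies $R$. Let $P_n$ be $X_n$-models with $P_n\to P_{n+1}|X_n$ for all $n$. If each member of $\Delta$ holds in some $P_n$, then some $P_n$ satisfies $R$.
\end{lemma}

\begin{proof}
(i) An $\x$-model is the directed union of its submodels of cardinality at most $\lambda$.

(ii) Choose homomorphisms $P_n\to P_{n+1}|X_n$. The colimit of the resulting chain is an $X$-model of $\Delta$, so it satisfies $R$. Now apply continuity.
\end{proof}

\section{A definability theorem for geometric theories}

The logic $L_{\mu,\kappa}$ has negation, conjunctions and disjunctions of fewer than $\mu$ formulae, and quantification over blocks of fewer than $\kappa$ variables. Its formulae have fewer than $\kappa$ free variables. The logic $L_{\infty,\kappa}$ is the union of these over all $\mu$. The \emph{quantifier rank} is $0$ for atomic formulae, is unchanged by negation, is computed by suprema at conjunctions and disjunctions, and increases by $1$ at each block of quantifiers. A formula is \emph{existential positive} if it is built from atomic formulae using only $\bigwedge$, $\bigvee$ and $\exists$.

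The proof below approximates an infinite string of quantifiers by an ordinal-indexed sequence of formulae, and bounds the ordinal by a counting argument. This technique goes back to the undefinability of well-order \cite{LE}, and a version of it is used in \cite{SV}.

\begin{theorem}\label{main}
Let $\T$ be a geometric theory of size at most $\lambda$, where $\cf\lambda=\omega$, and let $\theta=(2^\lambda)^+$. Then every continuous property is definable by an existential positive formula of $L_{\theta,\lambda}$ of quantifier rank less than $\theta$.

In particular, every continuous property of a countable geometric theory is definable by an existential positive formula of $L_{(2^{\aleph_0})^+,\omega}$.
\end{theorem}

\begin{proof}
Let $R$ be a continuous property in the context $\x$, and fix $N\in R$ of cardinality at most $\lambda$. Since $\cf\lambda=\omega$, the set $X_N$ is the union of a chain $\x=X_0\subseteq X_1\subseteq\cdots$ of sets of cardinality less than $\lambda$. Let $\delta_n$ be the conjunction of the members of $\Delta_N$ whose variables lie in $X_n$. By recursion on $\alpha<\theta$, define formulae with free variables in $X_n$ by
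\[
\phi^\alpha_n \;=\; \delta_n\wedge\bigwedge_{\beta<\alpha}\bigl(\exists (X_{n+1}\setminus X_n)\bigr)\,\phi^\beta_{n+1}.
\]
The formula $\phi^\alpha_n$ is existential positive, lies in $L_{\theta,\lambda}$, has quantifier rank at most $\alpha$, and implies $\phi^\beta_n$ for $\beta\le\alpha$. By induction on $\alpha$, an assignment satisfying $\Delta_N$ satisfies all these formulae. Hence $N\to M$ implies $M\models\phi^\alpha_0$ for every $\alpha$.

We claim that $\phi^\alpha_0\subseteq R$ for some $\alpha<\theta$. Suppose not. Call an $X_n$-model \emph{good} if it has cardinality at most $\lambda$, satisfies $\delta_n$ and, for every $\alpha<\theta$, maps to some $X_n$-model which satisfies $\phi^\alpha_n$ and does not satisfy $R$. By invariance, no good model satisfies $R$. There are at most $2^\lambda$ isomorphism types of $X_n$-models of cardinality at most $\lambda$. As $\theta$ is regular, in any $\theta$-indexed family of such models one type occurs for unboundedly many indices.

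For each $\alpha<\theta$, choose an $\x$-model of $\phi^\alpha_0$ outside $R$, and a submodel of it of cardinality at most $\lambda$. These submodels satisfy $\delta_0$, which is a conjunction of atomic formulae. A type which occurs among them for unboundedly many $\alpha$ gives a good $X_0$-model $P_0$.

Now let $P_n$ be a good $X_n$-model. For each $\alpha<\theta$, choose a homomorphism $h_\alpha:P_n\to M_\alpha$, where $M_\alpha$ satisfies $\phi^{\alpha+1}_n$ but not $R$. Extend the assignment of $M_\alpha$ to $X_{n+1}$ so that $\phi^\alpha_{n+1}$ holds. Let $Q_\alpha$ be a submodel of this $X_{n+1}$-model which has cardinality at most $\lambda$ and contains the image of $h_\alpha$. Then $Q_\alpha\models\delta_{n+1}$ and $P_n\to Q_\alpha|X_n$. A type which occurs among the $Q_\alpha$ for unboundedly many $\alpha$ gives a good $X_{n+1}$-model $P_{n+1}$ with $P_n\to P_{n+1}|X_n$.

The sequence $(P_n)$ contradicts Lemma \ref{chain}(ii) for $\Delta=\Delta_N$. This proves the claim.

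For each $N$ as above, let $\phi_N$ be a formula $\phi_0^\alpha$ given by the claim. Let $\Phi$ be the disjunction of the $\phi_N$ over representatives of the at most $2^\lambda$ isomorphism types of such $N$. Then $\Phi\subseteq R$ by the claim, and $R\subseteq\Phi$ by Lemma \ref{chain}(i). The regularity of $\theta$ shows that $\Phi$ has quantifier rank less than $\theta$.
\end{proof}

\begin{remark}
The theorem applies to operations as well. If $\phi(\x)$ and $\psi(\vec y)$ are geometric, the graph of a family of maps $[[\phi]]_M\to[[\psi]]_M$ which is natural in $M$ is a continuous property. It is therefore definable as in the theorem; compare \cite[Theorem 2.4(ii)]{C}.
\end{remark}

\section{Optimality of the bounds}

Johnson \cite{Joh} showed that, for uncountable regular $\lambda$, an abstract elementary class of finite character with L\"owenheim--Skolem number $\lambda$ need not be closed under $L_{\infty,\lambda}$-equivalence. The construction below produces continuous properties of a coherent theory, covers singular cardinals, and also bounds quantifier ranks from below. It twists a system of abelian groups, which is a familiar way of producing equivalent non-isomorphic structures; compare \cite{Sh}.

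\begin{theorem}\label{sharp}
For every infinite cardinal $\lambda$ there is a coherent theory $\mathbb C_\lambda$ of size at most $\lambda$ with the following properties.

(i) For every ordinal $\gamma<(2^\lambda)^+$, some continuous property of $\mathbb C_\lambda$ in the empty context is not definable by a sentence of $L_{\infty,\lambda}$ of quantifier rank at most $\gamma$.

(ii) If $\cf\lambda>\omega$, some continuous property of $\mathbb C_\lambda$ in the empty context is not definable by any sentence of $L_{\infty,\lambda}$.
\end{theorem}

\begin{proof}
The theory $\mathbb C_\lambda$ has sorts $A_i$ and relation symbols $E^0_{ijk},E^1_{ijk}$ on $A_i\times A_j$, for $i,j,k<\lambda$. Its axioms say that every sort is inhabited and that $E^0_{ijk}$ and $E^1_{ijk}$ are complementary. Thus a model is a family of non-empty sets $A_i$ with colourings $A_i\times A_j\to 2^\lambda$, and a homomorphism is a family of maps preserving the colours.

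We prove (i) and (ii) together. In case (i) we may assume $\gamma\geq1$. In case (ii) we put $\gamma=\infty$. A \emph{position} is a finite, possibly empty, sequence
\[
s=((I_1,\gamma_1),\dots,(I_r,\gamma_r)),
\]
where $I_1\subseteq\cdots\subseteq I_r$ are subsets of $\lambda$ of cardinality less than $\lambda$. In case (i) we require ordinals $\gamma>\gamma_1>\cdots>\gamma_r$, and in case (ii) every $\gamma_l$ is $\infty$. Put $I(s)=I_r$ and $\gamma(s)=\gamma_r$; for the empty position put $I(s)=\emptyset$ and $\gamma(s)=\gamma$. There are at most $2^\lambda$ positions. We say that $t$ \emph{extends} $s$ if $s$ is an initial segment of $t$, equality being allowed. Two positions are \emph{comparable} if one extends the other.

For $i\in I(s)$, let $s[i]$ be the shortest initial segment $t$ of $s$ with $i\in I(t)$. Let $W_i$ be the set of all positions of the form $s[i]$; it is non-empty. Let $V_i$ be the $\mathbb F_2$-vector space with basis $W_i$. We regard its elements as finite subsets of $W_i$, and write $V_i^0$ and $V_i^1$ for the sets of those of even and of odd cardinality. Let $H_{ij}\subseteq V_i\times V_j$ be the subspace spanned by the pairs $(\sigma,\tau)$ of comparable positions $\sigma\in W_i$, $\tau\in W_j$. Comparable members of $W_i$ are equal, so $H_{ii}$ is the diagonal.

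Fix injections $(V_i\times V_j)/H_{ij}\to2^\lambda$. For $\varepsilon=0,1$, let $M^\varepsilon$ be the model with sorts $V^\varepsilon_i$ in which the colour of $(u,v)$ is the image of the coset $(u,v)+H_{ij}$. Let $R$ be the class of models which do not map to $M^1$. Clearly $R$ is invariant and $M^1\notin R$. The theorem follows from the next three steps.

\medskip\noindent\emph{Step 1: $R$ is continuous.}
Consider the group
\[
D=\Bigl\{d\in\prod_{i<\lambda}V^0_i \;:\; (d_i,d_j)\in H_{ij}\text{ for all }i,j\Bigr\}.
\]
For any model $P$, it acts on $\Hom(P,M^1)$ by adding $d_i$ on the sort $A_i$. If $f,g:P\to M^1$ are homomorphisms and $a,b$ are elements of sorts $A_i,A_j$, then
\[
(f(a)-g(a),\,f(b)-g(b))\in H_{ij}.
\]
Taking $i=j$ shows that $f-g$ is constant on each sort. Since the sorts are non-empty, it follows that $f=g+d$ for a unique $d\in D$. So the action is free and transitive whenever $P\notin R$.

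Now let $P$ be the colimit of a filtered diagram of models $P_l\notin R$. The sets $\Hom(P_l,M^1)$ are non-empty, and the transition maps between them are $D$-equivariant, hence bijective. Their cofiltered limit $\Hom(P,M^1)$ is therefore non-empty, and $P\notin R$.

\medskip\noindent\emph{Step 2: $M^0$ and $M^1$ satisfy the same sentences of $L_{\infty,\lambda}$ of rank at most $\gamma$.}
For a position $s$ and $i\in I(s)$, define a bijection $f_s:V^0_i\to V^1_i$ by $f_s(u)=u+s[i]$. These bijections preserve colours, because $s[i]$ and $s[j]$ are comparable. Moreover $f_t$ extends $f_s$ when $t$ extends $s$.

We show by induction on $\chi$ that, if $\chi$ has rank at most $\gamma(s)$ and its free variables have sorts indexed in $I(s)$, then
\[
M^0\models\chi(\vec u)\iff M^1\models\chi(f_s(\vec u)).
\]
Atomic formulae and connectives are immediate. Suppose $\chi=(\exists Y)\chi'$, and let $J$ be the set of indices of the sorts of the variables in $Y$. Let $\beta$ be the rank of $\chi'$ in case (i), and $\infty$ in case (ii). Appending $(I(s)\cup J,\beta)$ to $s$ gives a position $t$. By the induction hypothesis for $\chi'$ and $t$, the map $f_t$ and its inverse transport witnesses in both directions. This completes the induction, and the empty position gives the assertion.

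\medskip\noindent\emph{Step 3: $M^0\in R$.}
Suppose there is a homomorphism $M^0\to M^1$, and let $u_i\in V^1_i$ be the image of $0\in V^0_i$. Then $(u_i,u_j)\in H_{ij}$ for all $i,j$. For a position $t$ and $u\in V_i$, let $e_t(u)\in\mathbb F_2$ be the parity of the number of members of $u$ which extend $t$. This is linear in $u$.

Let $t$ extend $s$ by one term, and let $i,j\notin I(s)$. We claim that
\begin{equation}\label{parity}
e_t(u_i)=e_t(u_j).
\end{equation}
Indeed, let $\sigma\in W_i$ and $\tau\in W_j$ be comparable, and suppose that $\sigma$ extends $t$. Then $\tau$ is comparable with $t$. It is not an initial segment of $s$, since $j\in I(\tau)\setminus I(s)$. So $\tau$ extends $t$. By symmetry, the equation $e_t(u)=e_t(v)$ holds for the generators $(u,v)$ of $H_{ij}$, and hence on all of $H_{ij}$.

Call $s$ \emph{odd} if $e_s(u_i)=1$ for all $i\notin I(s)$. The empty position is odd. Given an odd $s$, choose $i\notin I(s)$. Then $s\notin W_i$, so each member of $u_i$ which extends $s$ extends exactly one of the one-term extensions $t$ of $s$. For some such $t$ we have $e_t(u_i)=1$, and this $t$ is odd by (\ref{parity}). We thus obtain odd positions $s_n$ of length $n$, for all $n$, each extending the previous one.

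In case (i) this gives an infinite descending sequence of ordinals. In case (ii) there is $i<\lambda$ outside $\bigcup_nI(s_n)$, since $\cf\lambda>\omega$. The finite set $u_i$ then contains an extension of every $s_n$. Both conclusions are absurd.
\end{proof}

\begin{corollary}\label{range}
For infinite cardinals $\kappa$ and $\lambda$, the following are equivalent.

(a) Every continuous property of every geometric theory of size at most $\lambda$ is definable by an existential positive formula of $L_{\infty,\kappa}$.

(b) Every continuous property of every coherent theory of size at most $\lambda$ is definable by a formula of $L_{\infty,\kappa}$.

(c) Either $\kappa>\lambda$, or $\kappa=\lambda$ and $\cf\lambda=\omega$.
\end{corollary}

\begin{proof}
Clearly (a) implies (b). Suppose (c) fails. Then Theorem \ref{sharp}(ii) refutes (b): apply it to $\lambda$ if $\kappa=\lambda$, and to $\kappa^+$ if $\kappa<\lambda$.

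Suppose (c) holds. If $\kappa=\lambda$, then (a) is Theorem \ref{main}. If $\kappa>\lambda$, Lemma \ref{chain}(i) shows that a continuous property $R$ is defined by the disjunction of the formulae $(\exists(X_N\setminus\x))\bigwedge\Delta_N$, where $N$ ranges over the members of $R$ of cardinality at most $\lambda$, up to isomorphism.
\end{proof}

\section{Definability by geometric formulae}

We now ask when infinite conjunctions can be avoided.

\begin{definition}
A \emph{neighbourhood} of an $\x$-model $N$ is a geometric formula in the context $\x$ which holds in $N$. A sequence $(M_m)$ of $\x$-models \emph{converges} to $N$ if each neighbourhood of $N$ holds in $M_m$ for all but finitely many $m$. It is a \emph{scattered sequence with limit $N$} if, in addition, $N$ has a neighbourhood $\phi$ such that no $\x$-model of $\phi$ maps to $M_m$ for infinitely many $m$.
\end{definition}

We shall use the boundedness theorem for analytic relations: a well-founded analytic relation on a standard Borel space has countable rank \cite[Theorem 31.1]{Kec}.

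\begin{theorem}\label{test}
Let $\T$ be a countable geometric theory and $R$ a continuous property in the context $\x$. Then $R$ is geometric if and only if there is no scattered sequence, in any context containing $\x$, whose limit satisfies $R$ while none of its terms does.
\end{theorem}

\begin{proof}
A geometric property is a neighbourhood of each of its members, so the condition is necessary.

Assume the condition. It suffices to show that every $N\in R$ has a neighbourhood contained in $R$, since $R$ is then the disjunction of the basic formulae which it contains. A neighbourhood of a submodel of $N$ is a neighbourhood of $N$, so by Lemma \ref{chain}(i) we may take $N$ countable.

Choose contexts $\x=\x_0\subseteq\x_1\subseteq\cdots$ with union $X_N$, and finite conjunctions $\delta_n(\x_n)$ whose sets of conjuncts increase and have union $\Delta_N$. Let $N_n$ denote $N$ with its tautological assignment on $\x_n$. We note the following fact.
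\begin{quote}
$(*)$ If $Q_m$ is an $\x_m$-model of $\delta_m$ for each $m>n$, then the sequence $(Q_m|\x_n)$ converges to $N_n$.
\end{quote}
To see this, let $(\exists\z)\eta$ be a basic neighbourhood of $N_n$, and replace $\z$ in $\eta$ by the variables $y_e$ naming a tuple of witnesses. For large $m$, these variables lie in $\x_m$ and the resulting atomic formulae are conjuncts of $\delta_m$.

Suppose that none of the neighbourhoods $(\exists(\x_m\setminus\x))\delta_m$ of $N$ is contained in $R$. Then for each $m$ there is an $\x_m$-model $M_m$ of $\delta_m$ which does not satisfy $R$. Passing to a submodel, we take $M_m$ countable. Let $\mathcal A_n$ consist of the countable $\x_n$-models $P$ of $\delta_n$ such that $P|\x\to M_m|\x$ for some $m$. It contains $M_n$, and none of its members satisfies $R$. On the disjoint union of the $\mathcal A_n$, define
\[
Q\prec P\iff\text{for some $n$, }\ P\in\mathcal A_n,\ Q\in\mathcal A_{n+1}\text{ and }P\to Q|\x_n.
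\]
By Lemma \ref{chain}(ii), this relation is well-founded.

Represent countable structures by those whose sorts are subsets of $\omega$. As $\T$ is countable, the $\x_n$-models of this form make up a standard Borel space. The existence of a homomorphism is an analytic condition, and only countably many models $M_m$ are involved. So $\prec$ is analytic, and its rank function $\rho$ is bounded by a countable ordinal.

We obtain a contradiction by proving, by induction on $\alpha<\omega_1$, that every $\mathcal A_n$ has a member of rank at least $\alpha$. This is clear for $\alpha=0$. For $\alpha>0$, choose a non-decreasing sequence of ordinals $\beta_m<\alpha$ with $\sup_m(\beta_m+1)=\alpha$. Fix $n$, and for $m>n$ choose $Q_m\in\mathcal A_m$ with $\rho(Q_m)\ge\beta_m$.

By $(*)$, the sequence $(Q_m|\x_n)$ converges to $N_n$. Its limit satisfies $R$ and its terms do not, so it is not scattered. Hence some $\x_n$-model $P$ of $\delta_n$ maps to $Q_m|\x_n$ for infinitely many $m$. Passing to a submodel, we take $P$ countable. Then $P\in\mathcal A_n$, and for each of these $m$ we have
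\[
Q_m\prec Q_m|\x_{m-1}\prec\cdots\prec Q_m|\x_{n+1}\prec P.
\]
So $\rho(P)>\beta_m$ for infinitely many $m$, which gives $\rho(P)\ge\alpha$.
\end{proof}

A \emph{geometric refinement} of a family $(R_i)$ of properties in the same context is a family of geometric formulae $\phi_i\subseteq R_i$ with $\bigcup_i\phi_i=\bigcup_iR_i$. One exists if and only if every member of $\bigcup_iR_i$ has a neighbourhood contained in some $R_i$: take for $\phi_i$ the disjunction of the basic formulae contained in $R_i$.

The last assertion of the next theorem has an order-theoretic counterpart in the work of He on countable dcpos \cite[Lemma 3.2]{He}.

\begin{theorem}\label{seq}
For a countable geometric theory $\T$, consider the following conditions.

(a) There is no scattered sequence in any context.

(b) Every increasing sequence of invariant properties with continuous union has a geometric refinement.

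(c) Every continuous property is geometric.

\noindent Then (a) and (b) are equivalent and imply (c). If every sort is finite in every $\T$-model, in particular if $\T$ is propositional, the three conditions are equivalent.
\end{theorem}

\begin{proof}
Theorem \ref{test} shows that (a) implies (c).

Assume (a), and let $R_0\subseteq R_1\subseteq\cdots$ be as in (b). Their union is defined by a geometric formula $\phi$. Let $N\models\phi$. There are only countably many basic formulae up to renaming of bound variables, so $N$ has a decreasing sequence of neighbourhoods $\psi_m$ such that each of its neighbourhoods contains some $\psi_m$. Suppose that for every $m$ there is $M_m\models\psi_m$ outside $R_m$. Then $(M_m)$ converges to $N$, so some $P\models\phi$ maps to infinitely many $M_m$. Now $P\in R_i$ for some $i$, and hence $M_m\in R_i\subseteq R_m$ for some $m\geq i$, a contradiction. So $\psi_m\subseteq R_m$ for some $m$, which proves (b).

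Now let $(M_m)$ be a scattered sequence with limit $N$, as witnessed by a neighbourhood $\phi$. Let $R_i$ be the class of models of $\phi$ which map to no $M_m$ with $m\ge i$. These properties are invariant and increasing, with union $\phi$. No neighbourhood of $N$ is contained in any $R_i$, since $M_m\notin R_i$ for $m\ge i$. So (b) fails. Moreover $N$ lies in some $R_i$, and this $R_i$ is not geometric.

It remains to check that $R_i$ is continuous when all sorts are finite. Let $P\in R_i$ be the colimit of a filtered diagram $(P_l)$. Restricting to the diagram under a suitable index, we may assume that all the $P_l$ satisfy $\phi$. The sets $S_l=\{m\ge i:P_l\to M_m\}$ are then finite, and they decrease along the diagram. If all of them were non-empty, they would have a common element $m$. But then
\[
\Hom(P,M_m)=\lim_l\Hom(P_l,M_m)
\]
would be a cofiltered limit of non-empty compact Hausdorff spaces, for the topology of pointwise convergence. It would thus be non-empty, contrary to $P\in R_i$. So some $S_l$ is empty, that is, $P_l\in R_i$.
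\end{proof}

A stronger condition than (a) makes the boundedness theorem unnecessary, and allows uncountable theories.

\begin{definition}
(i) A theory $\T$ has the \emph{finite basis property} if, for every context $\x$, every $\x$-model $N$ and every neighbourhood $\phi$ of $N$, there are a neighbourhood $\psi$ of $N$ and a finite set $F$ of $\x$-models of $\phi$ such that every $\x$-model of $\psi$ receives a homomorphism from a member of $F$.

(ii) An $\x$-model $N$ is \emph{countably described} if there are a countable set $X\supseteq\x$ of variables and a countable set $\Delta$ of atomic formulae in $X$ such that $N\to M$ holds exactly when $M$ extends to an $X$-model of $\Delta$. We say that $\T$ has \emph{enough countably described models} if, in every context, every model is a filtered colimit of countably described ones.
\end{definition}

The finite basis property excludes scattered sequences, by the pigeonhole principle. Every countable theory has enough countably described models.

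\begin{theorem}\label{dir}
Let $\T$ be a geometric theory, of any size, with enough countably described models. Then $\T$ has the finite basis property if and only if every directed family of invariant properties with continuous union has a geometric refinement. In this case every continuous property is geometric.
\end{theorem}

\begin{proof}
Assume the finite basis property. Let $R=\bigcup_iR_i$ be such a directed union, and let $N\in R$. We seek a neighbourhood of $N$ contained in some $R_i$. By continuity we may assume that $N$ is countably described, by $X$ and $\Delta$. Adding trivial conditions, we may write $\Delta=\{\epsilon_0,\epsilon_1,\dots\}$ and assume that each variable of $X$ occurs in $\Delta$. Fix an extension of the assignment of $N$ which satisfies $\Delta$.

We construct contexts $\x=\x_0\subseteq\x_1\subseteq\cdots$, compatible assignments of them in $N$, finite conjunctions $\delta_n(\x_n)$ of atomic formulae true in $N$, and finite sets $F_n$ of $\x_n$-models of $\delta_n$. Put $\delta_0=\top$. Given $\delta_n$, apply the finite basis property to $N$, regarded as an $\x_n$-model, and to its neighbourhood $\delta_n$. We obtain $F_n$ and a neighbourhood which we may take to be basic, say $(\exists\z)\eta$, with $\z$ disjoint from $X\cup\x_n$. Assign witnesses in $N$ to $\z$. Let $\x_{n+1}$ consist of $\x_n$, $\z$ and the variables of $\epsilon_n$, and put $\delta_{n+1}=\delta_n\wedge\eta\wedge\epsilon_n$. Then for every $\x_{n+1}$-model $Q$ of $\delta_{n+1}$, some member of $F_n$ maps to $Q|\x_n$.

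Let $G_n$ be the set of members of $F_n$ which do not satisfy $R$. By invariance, for each $Q\in G_{n+1}$ there is $P\in G_n$ with $P\to Q|\x_n$. If every $G_n$ were non-empty, K\"onig's lemma would give a chain contradicting Lemma \ref{chain}(ii). So for some $n$ all members of $F_n$ satisfy $R$, and by directedness they all satisfy a single $R_i$. The neighbourhood $(\exists(\x_{n+1}\setminus\x))\delta_{n+1}$ of $N$ is then contained in $R_i$.

Conversely, let $\phi$ be a neighbourhood of $N$, and let $\T$ have size at most $\lambda$. For a finite set $F$ of $\x$-models of $\phi$ of cardinality at most $\lambda$, let $R_F$ be the class of models receiving a homomorphism from a member of $F$. The $R_F$ form a directed family of invariant properties with union $\phi$. A geometric refinement supplies a neighbourhood $\psi$ of $N$ contained in some $R_F$, as required.
\end{proof}

\begin{remark}
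Every theory of presheaf type satisfies both conditions of the preceding definition, so Theorem \ref{dir} extends Corollary 3.2 of \cite{C}. Indeed, if $P$ is a finitely presentable $\x$-model, the property ``$P\to M$'' is continuous. By Remark \ref{source} it is geometric, and any of its basic disjuncts which holds in $P$ defines it. Thus $P$ is countably described. Furthermore, any model of $\phi$ receives a homomorphism from a finitely presentable model $P$ of $\phi$, and we can take $F=\{P\}$.
\end{remark}

\section{Applications to universal models}

In this section $\T$ is a countable geometric theory, with classifying topos $\mathcal E$ and universal model $U$. By the completeness theorem for countable theories \cite[Theorem 6.2.4]{MR}, $\mathcal E$ has enough points. Together with \cite[Theorem 5.1]{C}, this identifies $\Sub_{\mathcal E}(UA_1\times\cdots\times UA_n)$ with the lattice $\mathcal L_{\x}$ of geometric properties in a context $\x$ of sorts $A_1,\dots,A_n$. Joins in $\mathcal L_{\x}$ are unions.

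In a complete lattice, write $\psi\lhd\phi$ if $\phi\le\bigvee_i\phi_i$ always implies $\psi\le\phi_i$ for some $i$. By Raney's theorem \cite{Ran}, the lattice is completely distributive if and only if every $\phi$ is the join of the elements $\psi\lhd\phi$.

This holds for the subobject lattices of any supercompactly generated topos \cite{Rog}, and so for regular theories and for theories with atomic classifying topos. In that setting the construction below is essentially the construction of prime models used by Makkai \cite{M82}. Replacing his prime formulae by the relation $\lhd$ gives the general case.

\begin{proposition}\label{cd}
Suppose that all the lattices $\mathcal L_{\x}$ are completely distributive. Then, whenever $\psi\lhd\phi$ in $\mathcal L_{\x}$, some $\x$-model of $\phi$ maps to every $\x$-model of $\psi$. Consequently $\T$ has the finite basis property, and every continuous property is geometric.
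\end{proposition}

\begin{proof}
Suppose that $\chi\lhd\delta$ and $\delta=\bigvee_j(\exists\z_j)\delta'_j$. Then $\delta$ is the join of the formulae $(\exists\z_j)\chi'$ with $\chi'\lhd\delta'_j$. Therefore
\begin{equation}\label{lift}
\chi\le(\exists\z_j)\chi'\quad\text{for some $j$ and some }\chi'\lhd\delta'_j.
\end{equation}

We may assume that the axioms of $\T$ are countably many sequents of the form $\eta(\vec u)\vdash_{\vec u}\bigvee_j(\exists\z_j)\eta_j(\vec u,\z_j)$, where $\eta$ and the $\eta_j$ are finite conjunctions of atomic formulae. We construct contexts $\x\subseteq\x_0\subseteq\x_1\subseteq\cdots$, finite conjunctions $\delta_n(\x_n)$ of atomic formulae, and geometric formulae $\chi_n\lhd\delta_n$ such that
\[
\psi\le(\exists(\x_0\setminus\x))\chi_0,\qquad \chi_n\le(\exists(\x_{n+1}\setminus\x_n))\chi_{n+1}.
\]
To start, write $\phi$ as a disjunction of basic formulae and apply (\ref{lift}) to $\psi\lhd\phi$. This gives $\x_0$, $\delta_0$ and $\chi_0$, with $\delta_0$ implying $\phi$.

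A \emph{task} at stage $n$ consists of an axiom as above and a tuple $\vec t$ of terms in $\x_n$ such that $\delta_n$ logically implies $\eta(\vec t\,)$. Given a task, and taking the $\z_j$ to be new variables, we have
\[
\delta_n=\bigvee_j(\exists\z_j)\bigl(\delta_n\wedge\eta_j(\vec t,\z_j)\bigr)\quad\text{in }\mathcal L_{\x_n}.
\]
By (\ref{lift}) we obtain an index $j$ and a suitable $\chi_{n+1}\lhd\delta_{n+1}$, where $\delta_{n+1}=\delta_n\wedge\eta_j(\vec t,\z_j)$ and $\x_{n+1}=\x_n\cup\z_j$. If there is no task, we change nothing. Each stage has countably many tasks, and these remain tasks at later stages. We can therefore arrange that every task is eventually treated.

Let $P$ be the structure presented by the generators $\bigcup_n\x_n$ and the conjuncts of the $\delta_n$. Its elements are represented by terms, and an atomic formula holds in it exactly when it is logically implied by some $\delta_n$. Since all tasks have been treated, $P$ is a $\T$-model, and it satisfies $\phi$. If $M\models\psi$, its assignment can be extended successively so as to satisfy $\chi_0,\chi_1,\dots$. The resulting assignment satisfies all the $\delta_n$, and so defines a homomorphism $P\to M$ of $\x$-models.

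Finally, if $\phi$ is a neighbourhood of $N$, then so is some $\psi\lhd\phi$. This gives the finite basis property with $F=\{P\}$, and Theorem \ref{dir} applies.
\end{proof}

The \emph{Scott topos} $\mathcal S_{\T}$, introduced by Di Liberti and Henry \cite[Section 2]{Hen}, is the category of functors from the category of $\T$-models to $\Set$ which preserve filtered colimits. Evaluation at points is an inverse image functor $\ev:\mathcal E\to\mathcal S_{\T}$. For a theory of presheaf type it is an equivalence (compare \cite[Theorem 3.1]{C}).

\begin{corollary}
If the countable theory $\T$ has no scattered sequences, then $\ev$ is full and faithful and its essential image is closed under subobjects. In other words, the geometric morphism $\mathcal S_{\T}\to\mathcal E$ is hyperconnected.
\end{corollary}

\begin{proof}
Let $S$ be a subobject of $\ev(B)$. By \cite[Theorem 2.4 and Proposition 2.6]{C}, $B$ is covered by arrows $f_i:[[\phi_i]]_U\to B$ with $\phi_i$ geometric. The pullback of $S$ along $\ev(f_i)$ is a continuous property. By Theorem \ref{seq} it is $\ev(C_i)$ for some subobject $C_i$ of $[[\phi_i]]_U$. As $\ev$ preserves images and unions, $S=\ev(\bigcup_if_i(C_i))$.

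The functor $\ev$ is conservative, because $\mathcal E$ has enough points, and hence faithful. The graph of an arrow $\ev(B)\to\ev(B')$ is $\ev(C)$ for some subobject $C$ of $B\times B'$. By conservativity the projection $C\to B$ is invertible, so $C$ is the graph of an arrow $B\to B'$. Thus $\ev$ is full.
\end{proof}

\section{Examples}

(i) Let $\T$ be obtained by adding countably many geometric axioms to the theory of finitely many sorts, each carrying a strict linear order. Its homomorphisms are the order embeddings. An $\x$-model is determined by the order pattern of the assigned tuple and by the finitely many intervals into which this tuple cuts the sorts. By Laver's theorem \cite{Lav}, countable linear orders are well-quasi-ordered by embeddability. Finite products of well-quasi-orders are well-quasi-orders, so in every sequence of countable $\x$-models one term maps to infinitely many others. Every model of a geometric formula $\phi$ has a countable submodel satisfying $\phi$. It follows that there are no scattered sequences, and every continuous property of $\T$ is geometric.

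This applies in particular to the coherent theory of infinite linear orders. All its models satisfy the same geometric sentences, so $\top\lhd\top$ in the empty context. Yet no model maps to both $\omega$ and its reverse $\omega^*$. By Proposition \ref{cd}, its lattices $\mathcal L_{\x}$ are not all completely distributive. Its classifying topos is therefore not supercompactly generated, and in particular is not a presheaf topos.

\medskip
(ii) Consider the propositional theory with symbols $p_{n,k}$, for $n,k<\omega$, and axioms $p_{n,k}\vdash p_{n,k+1}$ and $\top\vdash\bigvee_kp_{n,k}$. Its models are the functions $f:\omega\to\omega$, with $p_{n,k}$ meaning $f(n)\le k$, and $f\to g$ holds exactly when $g\le f$. The sets
\[
B_r=\{g: g(n)\le f(n)\text{ for all }n<r\}
\]
form a base of neighbourhoods of $f$. If $(f_m)$ converges to $f$, some tail of it lies in $B_r$. The pointwise supremum of that tail is finite-valued, lies in $B_r$ and maps to every term of the tail. So there are no scattered sequences. On the other hand, the members of $B_r$ cannot all be dominated by finitely many functions, so the finite basis property fails. For countable theories, Theorem \ref{seq} thus gives definability in strictly more cases than Theorem \ref{dir}.

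\medskip
(iii) Let $\T$ be the coherent theory of a sequence $(L_i)_{i<\omega}$ of infinite linear orders, one on each sort. Let $M_m$ have $\omega^*$ on the $m$-th sort and $\omega$ on the others. All models satisfy the same geometric sentences, and no model maps to two different $M_m$. So $(M_m)$ is a scattered sequence.

Nevertheless, every continuous property $R$ is geometric. Suppose that its context involves only the first $k$ sorts, and write a model as $(M',L)$ with $L=(L_i)_{i\ge k}$. Assume that $(M',L)\notin R$. Each $L_i$ contains a copy $Z_i$ of $\omega$ or of $\omega^*$, and $(M',Z)\notin R$ by invariance. Identify $Z_i$ with $\mathbb N$ or $-\mathbb N$ inside $\mathbb Q$. Adjoining finitely many rationals does not change its order type. So $(M',(\mathbb Q)_{i\geq k})$ is the union of a chain of copies of $(M',Z)$, and it lies outside $R$. Since every countable linear order embeds in $\mathbb Q$, invariance and Lemma \ref{chain}(i) give $(M',L')\notin R$ for every $L'$. Hence $R$ depends only on $M'$, and it is geometric by Example (i).

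This shows that the finiteness assumption in the last assertion of Theorem \ref{seq} cannot be dropped.

\end{document}
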